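\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QT}{\mathcal{QT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PMF}{\mathrm{PMF}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The generic stratum of a random walk on the mapping class group}
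\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Teichm\"uller theory, strata of quadratic differentials, random walks.}
\subjclass[2020]{30F60, 32G15, 60G50}

\begin{abstract}
We show that every non-elementary random walk on the mapping class group has a generic stratum: outside an event of exponentially small probability, the walk is at a pseudo-Anosov map whose axis lies in one fixed component of one fixed stratum. This removes both the moment condition and the principal stratum assumption from a theorem of Gadre and Maher. Every component of every stratum is generic for some walk. It is generic for a walk whose support generates the whole mapping class group, as a group, if and only if its preimage over Teichm\"uller space is connected. We also give a version for $\SL$-orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of finite type whose Teichm\"uller space $\T(S)$ has complex dimension at least two. The mapping class group $\Mod(S)$ acts on the bundle $\QT$ of unit area quadratic differentials over $\T(S)$, where at most simple poles are allowed at the punctures. Recording the orders of a differential at its zeros and at the punctures divides the quotient into strata. We call a connected component of one of them a \emph{stratum component}. The \emph{principal stratum} is the one with simple zeros and a pole at every puncture. A pseudo-Anosov map $g$ translates along a unique Teichm\"uller geodesic $\gamma_g$, its \emph{axis}, and so singles out a stratum component.

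A probability distribution $\mu$ on $\Mod(S)$ is \emph{non-elementary} if the subgroup generated by its support contains two pseudo-Anosov maps with disjoint fixed point sets. Write $w_n$ for the product of $n$ independent elements with law $\mu$. By work of Maher \cite{Mah} and Rivin \cite{Riv}, $w_n$ is typically pseudo-Anosov, and Kapovich and Pfaff \cite[Question 1.5]{KP} asked which stratum its axis lies in. Gadre and Maher \cite{GM1} proved that it is almost surely eventually the principal stratum, under two further hypotheses. The first is that $\mu$ has finite first moment in the word metric. The second, their \emph{principal stratum assumption}, is that the semigroup generated by $\Supp(\mu)$ already contains a pseudo-Anosov map with principal axis.

Under the same hypotheses, they later showed that the geodesic tracked by the walk is recurrent in the principal stratum \cite{GM2}. Hamenst\"adt \cite{Ham}, also under the principal stratum assumption, realized the Poisson boundary on minimal and maximal laminations, assuming finite entropy and a logarithmic moment. We answer the question of Kapovich and Pfaff for all non-elementary walks.

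\begin{theorem}\label{main}
Let $\mu$ be a non-elementary probability distribution on $\Mod(S)$, and let $\Gamma$ be the semigroup generated by its support. There is a stratum component $Q_\Gamma$, depending only on $\Gamma$, with the following properties.
\begin{enumerate}
\item Among the pseudo-Anosov elements of $\Gamma$, all those with the largest number of singularities away from the punctures have their axes in $Q_\Gamma$. The axes of the others lie in the closure of $Q_\Gamma$.
\item There are constants $C,c>0$, depending on $\mu$, such that for all $n$
\[ \mathbb{P}\big(w_n \text{ is pseudo-Anosov with axis in } Q_\Gamma\big)\ge 1-Ce^{-cn}. \]
In particular, almost surely this event holds for all large $n$.
\item For almost every bi-infinite sample path $\omega$, the Teichm\"uller geodesic $\gamma_\omega$ joining its limit points lies in $Q_\Gamma$. It is recurrent in $Q_\Gamma$ in both directions, and has no vertical or horizontal saddle connections.
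\end{enumerate}
\end{theorem}

We say that $Q_\Gamma$ is \emph{generic} for $\mu$. By (1), it is the principal stratum exactly when the principal stratum assumption holds. The decay in (2) cannot in general be faster than exponential, since for symmetric $\mu$ we have $\mathbb{P}(w_{2n}=1)\ge(\sum_s\mu(s)^2)^n$.

Our second result determines which components occur. We write $\wQ$ for the preimage in $\QT$ of a stratum component $Q$.

\begin{theorem}\label{which}
Let $Q$ be any stratum component.
\begin{enumerate}
\item There is a convex cocompact free subgroup of $\Mod(S)$ of rank two, all of whose non-trivial elements are pseudo-Anosov with axis in $Q$. Thus $Q$ is generic for a symmetric distribution of finite support.
\item If $Q$ is generic for $\mu$, then the subgroup generated by $\Supp(\mu)$ preserves a connected component of $\wQ$.
\item Conversely, let $H$ be a finitely generated subgroup of finite index in the stabilizer of a component of $\wQ$. Then $Q$ is generic for a finitely supported distribution whose support generates $H$ as a group.
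\end{enumerate}
In particular, $Q$ is generic for some distribution whose support generates $\Mod(S)$ as a group if and only if $\wQ$ is connected.
\end{theorem}

For example, suppose $S$ is closed. The squares of abelian differentials with simple zeros form a connected subset of $\QT$. So there is a finitely supported walk, generating $\Mod(S)$ as a group, whose typical elements have orientable foliations with only four-pronged singularities. On the other hand, no walk generating $\Mod(S)$ typically produces a single singularity. Indeed, a differential with one zero determines, in a locally constant way, either a non-zero holonomy class in $H^1(S;\Z/2)$ or a spin structure, and $\Mod(S)$ fixes neither. See Calderon \cite{Cal} for more on the components of $\wQ$ in the abelian case.

The method also detects orbit closures, which we always take inside a stratum. The \emph{trace field} of a pseudo-Anosov map with stretch factor $\lambda$ is $\mathbb{Q}(\lambda+\lambda^{-1})$.

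\begin{theorem}\label{hull}
Let $S$ be closed, and let $\mu$ and $\Gamma$ be as in Theorem \ref{main}. Let $M_\Gamma$ be the smallest closed $\SL$-invariant subset of $Q_\Gamma$ containing all the axes of elements of $\Gamma$ that lie in $Q_\Gamma$.
\begin{enumerate}
\item Almost surely, the $\SL$-orbit closure of $\gamma_\omega$ is $M_\Gamma$.
\item There are $C,c>0$ such that, with probability at least $1-Ce^{-cn}$, the axis of $w_n$ lies in $M_\Gamma$, and either its orbit closure equals $M_\Gamma$ or the trace field of $w_n$ has degree at most two.
\item Every $\SL$-orbit closure equals $M_\Gamma$ for some finitely generated convex cocompact free group $\Gamma$.
\end{enumerate}
\end{theorem}

The second alternative in (2) cannot be dropped. By (3), $M_\Gamma$ may be the whole stratum $\mathcal{H}(2)$, in which every axis lies on a closed $\SL$-orbit by McMullen \cite{McM}. We do not determine how often this alternative occurs for a general walk.

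Finally, a recent preprint of Ding and Yang \cite{DY} allows us to count in balls. Nothing else in this paper depends on \cite{DY}.

\begin{corollary}\label{balls}
Let $H$ be a finitely generated non-elementary subgroup of $\Mod(S)$, with the word metric of any finite symmetric generating set. The proportion of elements in the ball of radius $n$ which are pseudo-Anosov with axis in $Q_H$ tends to $1$ exponentially fast. For $H=\Mod(S)$, the component $Q_H$ is the principal stratum.
\end{corollary}

Here is an outline of the argument. Gadre and Maher use that the principal stratum is open, so that a geodesic which follows a principal axis for long enough is itself principal. The other strata are only open in their closures, and so we first confine the whole semigroup to one closure. By ergodicity, $\gamma_\omega$ almost surely lies in a fixed component $Q$. We show that the support of the law of $\gamma_\omega$ is exactly the closure of the set of axes of $\Gamma$. It follows that every axis lies in $\overline{Q}$, and that some axis $\gamma_g$ lies in $Q$. We then construct an action of $\Mod(S)$ on a quasi-tree, in which a pseudo-Anosov map can be loxodromic only if its axis passes very close to a translate of $\gamma_g$. The exponential estimate follows from a theorem of Choi \cite{Cho}. For Theorem \ref{which}, we combine ping-pong and a Hopf argument with the product structure given by period coordinates.

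A quasi-tree which detects the principal stratum was introduced by Hamenst\"adt \cite{Ham}, and together with \cite{Cho} it offers another route to Theorem \ref{main}(2) in the principal case. We use instead a projection complex of Bestvina, Bromberg and Fujiwara \cite{BBF}, which can be adapted to any axis.

\section{Teichm\"uller preliminaries}

The group $\SL$ acts on $\QT$, commuting with $\Mod(S)$. We write $a_t=\mathrm{diag}(e^t,e^{-t})$ for the Teichm\"uller flow, and $r_\alpha$ for rotation by $\alpha$. A subset of $\QT$ is \emph{invariant} if it is preserved by both $\SL$ and $\Mod(S)$.

For a stratum component $Q$, the set $\wQ$ is an invariant submanifold of $\QT$. Let $z(q)$ be the number of distinct zeros of $q$ away from the punctures. This function is lower semicontinuous, and takes a constant value $z(Q)$ on $\wQ$. A convergent sequence in $\wQ$ has its limit outside $\wQ$ only if some zeros collide with each other or with a puncture, in which case $z$ drops. Hence
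\begin{equation}\label{locally closed}
\wQ=\overline{\wQ}\cap U_Q,\qquad\text{where } U_Q=\{q\in\QT : z(q)\ge z(Q)\} \text{ is open and invariant.}
\end{equation}

Let $q^+,q^-\in\PMF$ be the projective classes of the vertical and horizontal measured foliations $V(q),H(q)$ of $q$. By Gardiner and Masur \cite{GaM}, the map $q\mapsto(q^-,q^+)$ induces a homeomorphism from the space of flow lines in $\QT$ onto the open set $\cG\subset\PMF\times\PMF$ of jointly filling pairs. We regard points of $\cG$ as oriented geodesics, and flow-invariant subsets of $\QT$ as subsets of $\cG$. Thus $(\xi,\eta)\in\wQ$ means that $\xi$ and $\eta$ jointly fill, and that their geodesic lies in $\wQ$. Invariant sets are closed under reversing geodesics, as $r_{\pi/2}$ exchanges $q^+$ and $q^-$.

Let $\UE\subset\PMF$ be the set of filling, uniquely ergodic foliations. A point of $\UE$ has non-zero intersection number with every other point of $\PMF$. If $q^+\in\UE$, then the forward ray of $q$ converges to $q^+$. If this ray is recurrent in moduli space, then $q^+\in\UE$ by Masur's criterion \cite{Mas2}. A pseudo-Anosov map $g$ has fixed points $g^\pm\in\UE$ and axis $\gamma_g=(g^-,g^+)$. Its powers $g^n$ converge to $g^+$ uniformly on compact subsets of $\PMF\setminus\{g^-\}$, and two pseudo-Anosov maps with one common fixed point have both in common; see \cite{Iva}. In particular,
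\begin{equation}\label{trap}
\text{if } A\subset\PMF \text{ is closed and infinite, and } gA\subset A, \text{ then } g^+\in A.
\end{equation}

The curve complex $\cC(S)$ is Gromov hyperbolic, and its loxodromic isometries in $\Mod(S)$ are the pseudo-Anosov maps \cite{MM}. We fix a vertex $o$, and write $(x\cdot y)_o$ for the Gromov product. By Klarreich \cite{Kla}, $\UE$ embeds in $\partial\cC(S)$, and inherits the same topology from $\partial\cC(S)$ as from $\PMF$. Moreover, if curves converge in $\PMF$ to $\eta\in\UE$, then they converge to $\eta$ in $\cC(S)\cup\partial\cC(S)$. The same holds for the systoles of a sequence in $\T(S)$ converging to $\eta$.

\begin{lemma}\label{axes converge}
Suppose that $v_k\in\Mod(S)$ satisfy $v_k^{-1}o\to\xi$ and $v_ko\to\eta$, for distinct $\xi,\eta\in\UE$. Then $v_k$ is pseudo-Anosov for large $k$, and $\gamma_{v_k}\to(\xi,\eta)$ in $\cG$.
\end{lemma}

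\begin{proof}
The products $(v_k^{-1}o\cdot v_ko)_o$ are bounded, while $d(o,v_ko)\to\infty$. So for large $k$ the broken geodesic through the points $v_k^io$, $i\in\Z$, is a quasigeodesic with constants independent of $k$. Hence $v_k$ is loxodromic, and $(v_k^{\pm}\cdot v_k^{\pm1}o)_o\to\infty$. The fixed points therefore converge to $\xi$ and $\eta$ in $\partial\cC(S)$, and so in $\PMF$.
\end{proof}

Two loxodromic isometries of a hyperbolic graph are \emph{independent} if their fixed point sets are disjoint. A loxodromic element $h$ is \emph{WPD} if, for some (equivalently, any) vertex $x$ and every $R$, there is $N$ such that only finitely many group elements move both $x$ and $h^Nx$ by at most $R$. The following proposition contains all the fellow travelling we need. We postpone its proof to Section \ref{section:fellow}.

\begin{proposition}\label{detect}
Let $U\subset\QT$ be an open invariant set containing the axis of a pseudo-Anosov map $g$. Then $\Mod(S)$ acts on a Gromov hyperbolic graph $\cP$ in such a way that:
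\begin{enumerate}
\item every pseudo-Anosov map which is loxodromic on $\cP$ has its axis in $U$;
\item if $s\in\Mod(S)$ does not preserve $\{g^-,g^+\}$, then for all large $m$ the elements $g^msg^m$ and $g^{2m}sg^{2m}$ are independent loxodromic WPD elements for $\cP$.
\end{enumerate}
\end{proposition}

\section{Axes and tracked geodesics}

Let $\mu$ and $\Gamma$ be as in Theorem \ref{main}. Given independent increments $(s_i)_{i\in\Z}$ with law $\mu$, the sample path $\omega$ is defined by $w_n=s_1\cdots s_n$ and $w_{-n}=s_0^{-1}\cdots s_{-n+1}^{-1}$. By Kaimanovich and Masur \cite[Theorem 2.2.4]{KM}, which needs no moment condition, for $X\in\T(S)$ the sequences $w_{\pm n}X$ almost surely converge to points $\lambda^\pm\in\UE$. Consequently $w_{\pm n}o\to\lambda^\pm$ in $\partial\cC(S)$; see also \cite{MT}. The limits $\lambda^+$ and $\lambda^-$ are independent. Their laws $\nu$ and $\check\nu$ are non-atomic, and are stationary for $\mu$ and for $\check\mu(s)=\mu(s^{-1})$ respectively.

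So $\gamma_\omega=(\lambda^-,\lambda^+)$ is almost surely a point of $\cG$, and the support of its law is
\[ \Lambda=\big(\Supp(\check\nu)\times\Supp(\nu)\big)\cap\cG. \]
By stationarity, every $s\in\Gamma$ satisfies $s\Supp(\nu)\subset\Supp(\nu)$ and $s^{-1}\Supp(\check\nu)\subset\Supp(\check\nu)$.

\begin{lemma}\label{support}
The set $\Lambda$ is the closure in $\cG$ of the set of axes of pseudo-Anosov elements of $\Gamma$.
\end{lemma}

\begin{proof}
The supports of $\nu$ and $\check\nu$ are infinite. So if $g\in\Gamma$ is pseudo-Anosov, then \eqref{trap}, applied to $g$ and $g^{-1}$, gives $\gamma_g\in\Lambda$.

For the converse, consider
\[ v_n=w_nw_{-n}^{-1}=s_1\cdots s_n\,s_{-n+1}\cdots s_0\in\Gamma. \]
The pair $(w_n,v_n)$ has the same law as $(w_n,w_{2n})$, and $(w_{-n},v_n^{-1})$ has the same law as $(w_{-n},w_{-2n})$. As the walk converges in both directions, the products $(w_no\cdot v_no)_o$ and $(w_{-n}o\cdot v_n^{-1}o)_o$ tend to infinity in probability, and hence almost surely along some subsequence. Along it, $v_n^{\pm1}o\to\lambda^\pm$. By Lemma \ref{axes converge}, $\gamma_\omega$ is almost surely a limit of axes of elements of $\Gamma$. So the closure of these axes has full measure, and contains $\Lambda$.
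\end{proof}

\begin{lemma}\label{ubiquity}
For almost every $\omega$, every point of $\Lambda$, including $\gamma_\omega$ itself, is an accumulation point of $w_n^{-1}\gamma_\omega$, both as $n\to+\infty$ and as $n\to-\infty$.
\end{lemma}

\begin{proof}
The shift $\sigma$ on the increments is invertible and ergodic, and $\gamma_{\sigma^n\omega}=w_n^{-1}\gamma_\omega$. Apply the ergodic theorem for $\sigma$ and $\sigma^{-1}$ to each set in a countable base of non-empty open subsets of $\Lambda$.
\end{proof}

The quantitative input is the following theorem of Choi, which builds on the pivoting technique of Gou\"ezel \cite{Gou}. We state only the case we use.

\begin{theorem}[{\cite[Theorem A]{Cho}}]\label{choi}
Let a countable group act by isometries on a Gromov hyperbolic graph. Let $\mu$ be a probability distribution on the group, such that the semigroup generated by its support contains two independent loxodromic elements. Then there are $C,c>0$ such that $w_n$ is loxodromic with probability at least $1-Ce^{-cn}$.
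\end{theorem}

\begin{proposition}\label{open}
Let $U$ be an open invariant set containing the axis of some pseudo-Anosov element $g\in\Gamma$. Then there are $C,c>0$ such that $w_n$ is pseudo-Anosov with axis in $U$ with probability at least $1-Ce^{-cn}$.
\end{proposition}

\begin{proof}
As $\Lambda$ is infinite, Lemma \ref{support} shows that $\Gamma$ contains two independent pseudo-Anosov elements. So Theorem \ref{choi} applies to the action on $\cC(S)$. As $\mu$ is non-elementary, some $s\in\Supp(\mu)$ does not preserve $\{g^-,g^+\}$. The elements $g^msg^m$ lie in $\Gamma$, so Theorem \ref{choi} also applies to the graph $\cP$ of Proposition \ref{detect}. An element which is loxodromic on both graphs is pseudo-Anosov with axis in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stratum component containing $\gamma_\omega$ is a measurable, shift-invariant function of $\omega$ with countably many values. By ergodicity it almost surely equals a fixed component $Q$. It follows that
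\begin{equation}\label{confined}
\Lambda\subset\overline{\wQ}.
\end{equation}
By Lemma \ref{support}, every axis of an element of $\Gamma$ lies in $\overline{\wQ}$, and so has $z\le z(Q)$. The open set $U_Q$ meets $\Lambda$, so by the same lemma it contains one of these axes. Hence the largest number of singularities is $z(Q)$, and by \eqref{locally closed} every axis attaining it lies in $\wQ$. This proves (1) with $Q_\Gamma=Q$, and shows that $Q$ depends only on $\Gamma$.

Apply Proposition \ref{open} to $U_Q$. Since $w_n\in\Gamma$, if its axis lies in $U_Q$ then it lies in $\wQ$. This gives the estimate in (2), and the almost sure statement follows from the Borel--Cantelli lemma.

For (3), let $q$ be a differential on $\gamma_\omega$, based at $X\in\T(S)$. By Lemma \ref{ubiquity} there are $n_k\to+\infty$ and $t_k\in\R$ with $w_{n_k}^{-1}a_{t_k}q\to q$. The basepoint of $a_{t_k}q$ is then a bounded distance from $w_{n_k}X$, so its systoles converge to $\lambda^+$. As the backward ray converges to $\lambda^-\ne\lambda^+$, we must have $t_k\to+\infty$. Thus $\gamma_\omega$ is forward recurrent in $Q$. The length of the shortest saddle connection is a positive continuous function on $Q$, and it would tend to zero along the forward ray if $q$ had a vertical saddle connection. The backward direction and horizontal saddle connections are treated in the same way.
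\end{proof}

\begin{proof}[Proof of Corollary \ref{balls}]
For actions on hyperbolic graphs, the first main theorem of \cite{DY} implies the following. If a finitely generated group acts with two independent loxodromic WPD elements, then for every finite symmetric generating set the proportion of loxodromic elements in the ball of radius $n$ tends to $1$ exponentially fast. This applies to $H$ acting on $\cC(S)$, by \cite{BF}. It also applies to $H$ acting on the graph $\cP$ given by Proposition \ref{detect} for $U_{Q_H}$ and an element $g\in H$ with axis in $Q_H$. As above, an element of $H$ which is loxodromic on both graphs has its axis in $Q_H$. The last sentence of the corollary follows from Theorem \ref{main}(1), since principal axes exist (see Lemma \ref{closing}).
\end{proof}

\section{Random walks with a prescribed stratum}\label{section:which}

We begin with the obstruction, which is a version of the Hopf argument.

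\begin{proof}[Proof of Theorem \ref{which}(2)]
For $(\xi,\eta)\in\wQ$, let $N(\xi,\eta)$ be the component of $\wQ$ containing it. There are countably many components, and they are open in $\wQ$. We claim that for almost every $\omega$,
\[ N(\xi,\lambda^+)=N(\lambda^-,\lambda^+)\quad\text{for all } \xi\in\UE \text{ with } (\xi,\lambda^+)\in\wQ. \]
By Lemma \ref{ubiquity} there are $u_k=w_{n_k}$, with $n_k\to+\infty$, such that $u_k^{-1}\gamma_\omega\to\gamma_\omega$. Since $u_ko$ converges to $\lambda^+$, which differs from both $\xi$ and $\lambda^-$, we have
\[ (u_k^{-1}\xi\cdot u_k^{-1}\lambda^-)_o=(\xi\cdot\lambda^-)_{u_ko}\to\infty. \]
So $u_k^{-1}\xi\to\lambda^-$ in $\partial\cC(S)$, and hence in $\PMF$. The geodesics $u_k^{-1}(\xi,\lambda^+)$ and $u_k^{-1}(\lambda^-,\lambda^+)$ both lie in $\wQ$ and converge to $\gamma_\omega\in\wQ$. For large $k$ they therefore lie in the same component, and applying $u_k$ proves the claim. The analogous claim for the second variable follows by taking $n_k\to-\infty$.

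Let $(\xi,\eta)$ and $(\xi',\eta')$ be independent with law $\check\nu\times\nu$. Then $(\xi',\eta)$ has the same law, and so almost surely lies in $\wQ$. The two claims give $N(\xi,\eta)=N(\xi',\eta)=N(\xi',\eta')$ almost surely. Thus $\gamma_\omega$ almost surely lies in one fixed component $N$, and so does $\gamma_{\sigma\omega}=s_1^{-1}\gamma_\omega$. Each $s\in\Supp(\mu)$ equals $s_1$ with positive probability, and so $sN=N$.
\end{proof}

We carry out the constructions in enough generality to cover Theorem \ref{hull}. Let $M$ be either a stratum component or, if $S$ is closed, an $\SL$-orbit closure, and let $\wM$ be its preimage in $\QT$.

We recall period coordinates. Triangulate $q_0\in\wM$ by saddle connections, with vertices at the zeros and punctures, and choose a flat chart on each triangle. Let $W_0$ be the real vector space whose elements assign a constant $1$-form to each triangle, agreeing along edges up to the signs of the transition maps. It contains the real and imaginary parts $x_0,y_0$ of $\sqrt{q_0}$. A pair $(x,y)\in W_0^2$ close to $(x_0,y_0)$ reshapes the triangles, and after normalizing the area defines a differential $q(x,y)$ in the same stratum. The pairs of area one parameterize a neighbourhood of $q_0$ in its stratum. By construction,
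\begin{equation}\label{linear}
(r_\alpha q(x,y))^+ \text{ is the class of the foliation } |\ell_\alpha(x,y)|,\quad\text{where } \ell_\alpha(x,y)=x\cos\alpha-y\sin\alpha.
\end{equation}

Call $q_0$ \emph{regular} if there is a subspace $W\subset W_0$ such that, near $q_0$, the set $\wM$ is given by $x,y\in W$. The regular points are open and dense in $\wM$, and $M$ carries a finite flow-invariant measure of full support. For a stratum component every point is regular, and the measure is that of Masur \cite{Mas1} and Veech \cite{Vee}. For orbit closures both facts are due to Eskin, Mirzakhani and Mohammadi \cite{EMM}; see Section \ref{section:hull}.

\begin{lemma}\label{product}
Let $q_0\in\wM$ be regular, and let $\alpha_1,\dots,\alpha_k$ be distinct modulo $\pi$. If $B$ is a small enough neighbourhood of $q_0$ in $\wM$, then for all $q,q'\in B$ and $i\ne j$ the pair $\big((r_{\alpha_i}q)^+,(r_{\alpha_j}q')^+\big)$ is a geodesic in the component of $\wM$ containing $q_0$.
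\end{lemma}

\begin{proof}
Write $q=q(x,y)$ and $q'=q(x',y')$, with both pairs close to $(x_0,y_0)$. The linear equations
\[ \ell_{\alpha_i}(x'',y'')=\ell_{\alpha_i}(x,y),\qquad \ell_{\alpha_j}(x'',y'')=\ell_{\alpha_j}(x',y') \]
have a unique solution $(x'',y'')\in W^2$, which is close to $(x_0,y_0)$ if $B$ is small. By \eqref{linear}, the two given foliations are the foliations of $q(x'',y'')\in\wM$ in two distinct directions. An element of the connected group $\SL$ makes these directions horizontal and vertical.
\end{proof}

For $B\subset\wM$ put $B^\pm=\{q^\pm:q\in B\}$. A \emph{box} is a compact set $B\subset\wM$, with non-empty interior in $\wM$, such that $B^-\times B^+$ is contained in one component of $\wM$. For a box, $B^-$ and $B^+$ are compact and disjoint. They are infinite, since interior points may be rotated slightly. By Lemma \ref{product} with the angles $0$ and $\pi/2$, every small compact neighbourhood of a regular point is a box.

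\begin{lemma}\label{absorb}
Let $f$ be a pseudo-Anosov map whose axis meets the interior of a box $B$, and let $A\subset\PMF$ be compact. If $\{f^-\}\times A\subset\wM$, then $f^nA\subset B^+$ for all large $n$. If $A\times\{f^+\}\subset\wM$, then $f^{-n}A\subset B^-$ for all large $n$.
\end{lemma}

\begin{proof}
In the first case $f^-\notin A$. So the geodesics $(f^-,f^n\eta)=f^n(f^-,\eta)$, which lie in $\wM$, converge to $\gamma_f$ uniformly in $\eta\in A$. For large $n$ they all meet $B$. The second case is symmetric.
\end{proof}

The next lemma is well known; compare \cite{Vee,Wri}. We include a proof which covers all our cases.

\begin{lemma}\label{closing}
The pseudo-Anosov axes contained in $\wM$ are dense in $\wM$.
\end{lemma}

\begin{proof}
Let $B$ be a box. By Poincar\'e recurrence, its interior contains a point $q$ which is recurrent in $M$ in both directions. Then $q^\pm\in\UE$, and there are $t_k\to\infty$ and $v_k\in\Mod(S)$ with $q_k=v_k^{-1}a_{t_k}q\to q$. The ratio
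\[ \rho_p(\eta)=\frac{i(\eta,V(p))}{i(\eta,H(p))}\in[0,\infty] \]
is continuous in $(p,\eta)\in\QT\times\PMF$, and satisfies $\rho_{q_k}(\eta)=e^{2t_k}\rho_q(v_k\eta)$. The function $\rho_q$ vanishes only at $q^+$, and is infinite only at $q^-$. Hence $v_k\to q^+$ uniformly on compact sets missing $q^-$, and $v_k^{-1}\to q^-$ uniformly on compact sets missing $q^+$. Applying this to the curve $o$, Lemma \ref{axes converge} shows that $v_k$ is pseudo-Anosov for large $k$, and that $\gamma_{v_k}\to(q^-,q^+)$.

It remains to see that $\gamma_{v_k}\in\wM$. For large $k$ we have $q_k\in B$. So for $\eta\in B^+$ and $\xi\in B^-$ the geodesics
\[ v_k(q_k^-,\eta)=(q^-,v_k\eta)\quad\text{and}\quad v_k^{-1}(\xi,q^+)=(v_k^{-1}\xi,q_k^+) \]
lie in $\wM$. They converge uniformly to $(q^-,q^+)$, and so eventually meet $B$. Thus $v_k^{\pm1}B^\pm\subset B^\pm$, and \eqref{trap} gives $\gamma_{v_k}\in B^-\times B^+\subset\wM$.
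\end{proof}

We can now play ping-pong without leaving $\wM$.

\begin{proposition}\label{schottky}
For every $k\ge2$ there are boxes $B_1,\dots,B_k$ with the following property. Let $2\le j\le k$, and for $i\le j$ let $f_i$ be a pseudo-Anosov map whose axis meets the interior of $B_i$. Then for all large $n$ the elements $f_1^n,\dots,f_j^n$ freely generate a convex cocompact group, whose non-trivial elements are pseudo-Anosov with axis in $\wM$.
\end{proposition}

\begin{proof}
Choose distinct $\alpha_1,\dots,\alpha_k\in[0,\pi/2)$. Apply Lemma \ref{product} to the $2k$ angles $\alpha_i$ and $\alpha_i+\pi/2$ to get a compact neighbourhood $B$ of a regular point, and set $B_i=r_{\alpha_i}B$. Then $(\xi,\eta)\in\wM$ whenever $\xi$ and $\eta$ are taken from two different sets among the $2k$ sets $B_i^\pm$. In particular these sets are disjoint.

The $f_i$ are therefore independent. For large $n$ their $n$-th powers freely generate a group whose orbit map to $\cC(S)$ is a quasi-isometric embedding. Such a group is convex cocompact, and its non-trivial elements are pseudo-Anosov \cite{FM,KL}.

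For a letter $b=f_i^{\pm n}$, put $A(b)=B_i^\pm$. By Lemma \ref{absorb}, for large $n$ we have $bA(b')\subset A(b)$ for all letters $b,b'$ with $b'\ne b^{-1}$. If $w=b_1\cdots b_l$ is cyclically reduced, it follows that
\[ wA(b_1)\subset A(b_1)\quad\text{and}\quad w^{-1}A(b_l^{-1})\subset A(b_l^{-1}). \]
By \eqref{trap}, $\gamma_w\in A(b_l^{-1})\times A(b_1)$. This set is contained in $\wM$, because $b_1\ne b_l^{-1}$. Every non-trivial element is conjugate to such a word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{which}(1)]
Apply Proposition \ref{schottky} with $M=Q$ and $k=2$. The maps $f_1$ and $f_2$ exist by Lemma \ref{closing}.
\end{proof}

For the rest of this section $M=Q$. We first give a criterion which is valid for every finitely generated non-elementary subgroup.

\begin{proposition}\label{criterion}
Let $H$ be a finitely generated non-elementary subgroup of $\Mod(S)$. The following are equivalent.
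\begin{enumerate}
\item $Q$ is generic for a distribution whose support generates $H$ as a group.
\item $Q$ is generic for such a distribution with finite support.
\item There is a pseudo-Anosov element $f\in H$ with axis in $\wQ$, such that $H$ is generated by
\[ J_f=\{h\in H:(f^-,hf^+)\in\wQ\}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (2) implies (1). Assume (1), and choose $f\in\Gamma$ with axis in $\wQ$. Let $s\in\Gamma$ be any element not preserving $\{f^-,f^+\}$, so that $sf^+\ne f^-$. The geodesics $(f^-,f^nsf^+)$ lie in $\Lambda$ and converge to $\gamma_f$. By \eqref{locally closed} and \eqref{confined} they eventually lie in $\wQ$, and applying $f^{-n}$ gives $s\in J_f$. At least one such $s$ exists. If $t\in\Gamma$ does preserve $\{f^-,f^+\}$, then $ts$ does not, and so $t=(ts)s^{-1}\in\langle J_f\rangle$. This proves (3).

Now assume (3). Choose a finite subset $F\subset J_f$ which generates $H$ and contains $1$ and $f$, and a box $B$ whose interior meets $\gamma_f$. We claim that for $h\in F$ and all large $n$,
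\begin{equation}\label{semigroup}
(f^nhf^n)B^+\subset B^+\quad\text{and}\quad(f^nhf^n)^{-1}B^-\subset B^-.
\end{equation}
Since $(h^{-1}f^-,f^+)$ and $(f^-,hf^+)$ lie in $\wQ$, Lemma \ref{absorb} gives $l$ with $f^{-l}h^{-1}f^-\in B^-$ and $f^lhf^+\in B^+$. As $B$ is a box and $\wQ$ is invariant, we obtain
\[ \{f^-\}\times hf^lB^+\subset\wQ\quad\text{and}\quad h^{-1}f^{-l}B^-\times\{f^+\}\subset\wQ. \]
By Lemma \ref{absorb} again, for large $n$ we have $f^nhf^lB^+\subset B^+$ and $f^{-n}h^{-1}f^{-l}B^-\subset B^-$, and also $f^{\pm(n-l)}B^\pm\subset B^\pm$. Together these give \eqref{semigroup}.

Fix such an $n$, and let $\mu$ be uniform on $f^nFf^n$. This set contains $f^{2n}$ and $f^{2n+1}$, so the group it generates contains $f$, and is therefore $H$. By \eqref{semigroup} and \eqref{trap}, every pseudo-Anosov element of the semigroup it generates has its axis in $B^-\times B^+\subset\wQ$. So $Q$ is generic for $\mu$.
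\end{proof}

The remaining step is close in spirit to the theorem of Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS} that almost closed flow lines generate the fundamental group of a stratum component. We argue directly.

\begin{proof}[Proof of Theorem \ref{which}(3)]
Let $H$ have finite index in the stabilizer of a component $N$ of $\wQ$. A pseudo-Anosov map with axis in $N$ preserves $N$, and so has a power in $H$. By Lemma \ref{closing}, the axes of elements of $H$ that lie in $N$ are dense in $N$. In particular $H$ is non-elementary. Fix $f\in H$ with axis in $N$. By Proposition \ref{criterion}, it suffices to show that $H'=\langle J_f\rangle$ equals $H$.

Let $Z$ be the closure in $N$ of the non-empty set $\{q\in N:q^+\in Hf^+\}$. We claim that $Z=N$. Let $B$ be a box containing a point of $Z$ in its interior, so that $hf^+\in B^+$ for some $h\in H$. If the axis of a pseudo-Anosov element $g\in H$ meets $B$, then $(g^-,hf^+)\in N$. The translates $(g^-,g^nhf^+)$ lie in $Z$ and converge to $\gamma_g$, so $\gamma_g$ lies in $Z$. By the density of such axes, $Z$ contains the interior of $B$. Thus $Z$ is open and closed in $N$, which proves the claim. In the same way, $\{q\in N:q^-\in Hf^-\}$ is dense in $N$.

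So for every box $B\subset N$ there are $a,b\in H$ with $af^-\in B^-$ and $bf^+\in B^+$. Then $a^{-1}b\in J_f$, and so $aH'=bH'$. As $a$ and $b$ are chosen independently of each other, this coset depends only on $B$. It does not change when $B$ is replaced by a smaller box. Assigning to $q\in N$ the coset of any box containing $q$ in its interior therefore defines a locally constant, $H$-equivariant map $N\to H/H'$. As $N$ is connected, the map is constant. Its value is a coset fixed by all of $H$, and so $H'=H$.

The last sentence of Theorem \ref{which} follows from (2) and (3), because $\Mod(S)$ is finitely generated and acts transitively on the components of $\wQ$.
\end{proof}

\section{Orbit closures}\label{section:hull}

In this section $S$ is closed. We use two results.

First, by \cite{EMM}, an orbit closure $M$ is a properly immersed connected suborbifold, locally defined by real linear equations in period coordinates, and is the support of a finite $\SL$-invariant measure. An orbit closure properly contained in $M$ is nowhere dense in $M$, and has smaller dimension.

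Second, by Eskin, Filip and Wright \cite[Theorem 1.5]{EFW}, all but finitely many orbit closures in a stratum of abelian differentials have rank one and a field of definition of degree at most two. In rank one, the plane spanned in cohomology by the real and imaginary parts of the differential is defined over that field. An affine pseudo-Anosov map acts on this plane with trace $\pm(\lambda+\lambda^{-1})$, which therefore lies in the field. Hence, in a given stratum, \emph{the axes with trace field of degree at least three have only finitely many orbit closures.}

These results are stated for abelian differentials. They pass to quadratic differentials in the usual way, by taking a square root, on the holonomy double cover if necessary. This correspondence is finite-to-one in both directions, proper, equivariant and linear in period coordinates, and it preserves stretch factors.

\begin{proof}[Proof of Theorem \ref{hull}]
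Write $Q=Q_\Gamma$. By Lemmas \ref{support} and \ref{ubiquity}, the orbit closure of $\gamma_\omega$ almost surely contains every axis of $\Gamma$ that lies in $Q$, and so contains $M_\Gamma$. Conversely, $\gamma_\omega$ is a limit of axes of $\Gamma$, and by \eqref{locally closed} and \eqref{confined} these eventually lie in $\wQ$. So $\gamma_\omega$ lies in $M_\Gamma$. This proves (1), and shows that $M_\Gamma$ is an orbit closure.

Among the finitely many orbit closures in $Q$ of axes with trace field of degree at least three, let $L_1,\dots,L_r$ be those which do not contain $M_\Gamma$. For each $i$, some element of $\Gamma$ has its axis in $Q\setminus L_i$. So Proposition \ref{open} applies to the open invariant set $U_Q\setminus\overline{\widetilde{L}_i}$, as well as to $U_Q$. Outside an event of exponentially small probability, the axis of $w_n$ therefore lies in $Q$, hence in $M_\Gamma$, and lies in no $L_i$. If its trace field has degree at least three, then its orbit closure both contains $M_\Gamma$ and is contained in it. This proves (2).

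For (3), let $M$ be an orbit closure, and take the boxes of Proposition \ref{schottky} with $k=\dim M+2$. We choose pseudo-Anosov maps $f_i$ with axes through the interiors of the $B_i$ inductively, starting from any $f_1$ and $f_2$. Given $f_1,\dots,f_j$, consider the groups $H_{j,n}=\langle f_1^{n!},\dots,f_j^{n!}\rangle$, which decrease with $n$. For large $n$ all their axes lie in $M$, so the sets $M_{H_{j,n}}$ form a decreasing sequence of orbit closures in $M$. By dimension this sequence is eventually constant, equal to $M_j$ say. If $M_j=M$ we are done. Otherwise $M_j$ is nowhere dense in $M$, and by Lemma \ref{closing} we may choose $f_{j+1}$ with axis meeting the interior of $B_{j+1}$ and not lying in $M_j$. Then $M_{j+1}$ properly contains $M_j$, and so has larger dimension. The process must stop with $M_j=M$ for some $j\le k$.
\end{proof}

\section{Fellow travelling and projection complexes}\label{section:fellow}

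It remains to prove Proposition \ref{detect}. Fix $g$ and $U$ as in its statement. Let $Y_0\subset\T(S)$ be the axis of $g$, regarded as a subset, and identify it with $\R$ so that $g$ translates by $\tau>0$. Let $\bY$ be the set of translates of $Y_0$ under $\Mod(S)$. Since the action is properly discontinuous and $\langle g\rangle$ is cocompact on $Y_0$, only finitely many members of $\bY$ meet any compact set.

For $Y\in\bY$ let $\pi_Y$ be the closest point projection to $Y$. For points or subsets $A,A'$ of $\T(S)$, put $d_Y(A,A')=\diam(\pi_Y(A)\cup\pi_Y(A'))$. This satisfies the triangle inequality. Minsky \cite{Min} proved that $Y_0$ is strongly contracting. A standard consequence is that there is a constant $E$ such that, for all $Y\in\bY$ and $X,X'\in\T(S)$,
\begin{equation}\label{bgi}
\text{if } d_Y(X,X')>E, \text{ then } \pi_Y(X)\cup\pi_Y(X') \text{ lies in the $E$-neighbourhood of } [X,X'].
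\end{equation}

The next lemma is the compactness argument of Gadre and Maher \cite{GM1}. Futer, Taylor and Worden \cite[Lemma 3.6 and Remark 3.9]{FTW} observed that it uses only openness.

\begin{lemma}\label{long}
There is a constant $D$ such that every bi-infinite Teichm\"uller geodesic $\gamma$ with $\diam\pi_Y(\gamma)>D$ for some $Y\in\bY$ lies in $U$.
\end{lemma}

\begin{proof}
Otherwise, by invariance, there are geodesics $\gamma_k\notin U$ with $\diam\pi_{Y_0}(\gamma_k)\to\infty$. We may translate $\gamma_k$ by a power of $g$, and reverse it if necessary. By \eqref{bgi}, we may then assume that it passes within $E$ of $Y_0(-t_k)$ and afterwards within $E$ of $Y_0(t_k')$, where $t_k,t_k'\to\infty$.

By Rafi \cite[Theorem 7.1]{Raf}, two geodesic segments whose corresponding endpoints are a bounded distance apart, and lie in a fixed thick part, are uniform parameterized fellow travellers. So there are a constant $E'$ and unit speed parameterizations with $d_\T(\gamma_k(t),Y_0(t))\le E'$ for $-t_k\le t\le t_k'$. After passing to a subsequence, the differentials of $\gamma_k$ at time zero converge to some $q$, and $q\notin U$ as $U$ is open. The geodesic of $q$ is within $E'$ of $Y_0(t)$ at every time $t$.

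Let $p$ be the differential of $\gamma_g$ at time zero. The extremal length of the vertical foliation at time $t$ along its own geodesic is $e^{-2t}$, and extremal lengths change by a factor of at most $e^{2E'}$ over distance $E'$. Hence, for all $t$,
\[ i(V(q),V(p))^2\le\Ext_{Y_0(t)}(V(q))\,\Ext_{Y_0(t)}(V(p))\le e^{2E'-4t}. \]
So the intersection number is zero, and $q^+=g^+$ because $g^+\in\UE$. Likewise $q^-=g^-$. Thus $q$ lies on $\gamma_g$, which is contained in $U$, a contradiction.
\end{proof}

We now recall what we need from Bestvina, Bromberg and Fujiwara. By \cite[Theorem H and Examples 2.1]{BBF}, there is a constant $\theta$ such that for distinct $Y,Z,Z'\in\bY$:
\begin{itemize}
\item[(P0)] $\diam\pi_Y(Z)\le\theta$;
\item[(P1)] if $d_Y(Z,Z')>\theta$, then $d_Z(Y,Z')\le\theta$;
\item[(P2)] for fixed $Z$ and $Z'$, only finitely many $Y$ satisfy $d_Y(Z,Z')>\theta$.
\end{itemize}

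\begin{theorem}[{\cite[Proposition 3.7, Theorem 3.16 and Lemma 3.18]{BBF}}]\label{bbf}
For every sufficiently large $K$ there are a constant $K'\ge\theta$ and a connected graph $\cP$ with vertex set $\bY$, quasi-isometric to a tree and preserved by $\Mod(S)$, such that for distinct $Z,Z'\in\bY$:
\begin{enumerate}
\item $d_\cP(Z,Z')\le1+\#\{Y\ne Z,Z' : d_Y(Z,Z')>K\}$;
\item if $Y\ne Z,Z'$ and $d_Y(Z,Z')>K'$, then every geodesic in $\cP$ from $Z$ to $Z'$ passes through $Y$.
\end{enumerate}
\end{theorem}

In \cite{BBF} these statements use a modification of $d_Y$ by a uniformly bounded amount, which only affects the constants. We shall take $K$ much larger than $D$. The model is the free group example in \cite[Section 2.5]{BBF}, where $a^nb^n$ is loxodromic exactly when $n>K$.

\begin{proof}[Proof of Proposition \ref{detect}]
Let $\cP$ be given by Theorem \ref{bbf} for some $K>D+2E+2\theta$.

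\smallskip
\emph{Part (1).} Let $w$ be pseudo-Anosov with $\gamma_w\notin U$. Choose $X\in Y_0$ and $X'\in\gamma_w$, and let $F$ be the set of $Y\in\bY$ with $d_Y(X,X')>E$. By \eqref{bgi}, every member of $F$ comes within $E$ of $[X,X']$, so $F$ is finite. Suppose that $Y\notin F\cup w^nF\cup\{Y_0,w^nY_0\}$. By (P0) and Lemma \ref{long},
\begin{align*}
d_Y(Y_0,w^nY_0)&\le2\theta+d_Y(X,X')+d_Y(X',w^nX')+d_Y(w^nX',w^nX)\\
&\le2\theta+2E+D<K.
\end{align*}
So $d_\cP(Y_0,w^nY_0)\le1+2|F|$ for all $n$, and $w$ is not loxodromic on $\cP$.

\smallskip
\emph{Part (2).} Since $s^{\pm1}Y_0\ne Y_0$, there is a constant $b$ such that both projections $\pi_{Y_0}(s^{\pm1}Y_0)$ lie in $[-b,b]$. Take any $m$ with
\[ m\tau>2b+3\theta+2K', \]
and write $h_m=g^msg^m$ and $Y_i=h_m^iY_0$. As $Y_{\pm1}=g^{\pm m}s^{\pm1}Y_0$, the set $\pi_{Y_0}(Y_{\pm1})$ lies within $b$ of $\pm m\tau$. In particular $d_{Y_i}(Y_{i-1},Y_{i+1})\ge2m\tau-2b$ for all $i$.

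We claim that $Y_i\ne Y_0$ and $d_{Y_0}(Y_1,Y_i)\le\theta$ for all $i\ge1$. For $i=1$ this is (P0). If it holds for $i$, then translating by $h_m$ gives $Y_{i+1}\ne Y_1$ and $d_{Y_1}(Y_2,Y_{i+1})\le\theta$. Hence
\[ d_{Y_1}(Y_0,Y_{i+1})\ge2m\tau-2b-\theta>\theta. \]
So $Y_{i+1}\ne Y_0$ by (P0), and $d_{Y_0}(Y_1,Y_{i+1})\le\theta$ by (P1). This proves the claim. The same argument applies to negative indices, and with $2m$ in place of $m$.

Thus the four sequences
\[ (h_{2m}^{-i}Y_0)_{i\ge1},\quad(h_m^{-i}Y_0)_{i\ge1},\quad(h_m^{i}Y_0)_{i\ge1},\quad(h_{2m}^{i}Y_0)_{i\ge1} \]
avoid $Y_0$, and project to within $b+\theta$ of $-2m\tau$, $-m\tau$, $m\tau$ and $2m\tau$ respectively. If $Z$ and $Z'$ belong to different sequences, then $d_{Y_0}(Z,Z')>K'$, and so
\[ d_\cP(Z,Z')=d_\cP(Z,Y_0)+d_\cP(Y_0,Z'). \]
Taking $Z=Y_{-1}$ and $Z'=Y_i$ shows inductively that $d_\cP(Y_0,Y_i)=i\,d_\cP(Y_0,Y_1)\ge i$. So $h_m$ is loxodromic, and likewise $h_{2m}$. The Gromov products at $Y_0$ between different sequences vanish, so the four fixed points are distinct.

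Finally we show that $h_m$ is WPD; the same proof applies to $h_{2m}$. Given $R$, choose an integer $j>R$ and put $N=2j+1$. Suppose that $v\in\Mod(S)$ moves both $Y_0$ and $Y_N$ by at most $R$ in $\cP$, and let $i\in\{j,j+1\}$. The vertex $vY_i$ is further than $R$ from $vY_0$ and from $vY_N$. So it lies on no geodesic from $vY_0$ to $Y_0$, and on none from $vY_N$ to $Y_N$. By Theorem \ref{bbf}(2) and (P0), both $d_{vY_i}(Y_0,vY_0)$ and $d_{vY_i}(Y_N,vY_N)$ are at most $K'$. Hence
\[ d_{vY_i}(Y_0,Y_N)\ge d_{Y_i}(Y_0,Y_N)-2K'\ge2m\tau-2b-2\theta-2K'>\theta. \]
By (P2), there are only finitely many possibilities for the pair $(vY_j,vY_{j+1})$. The common stabilizer of $Y_j$ and $Y_{j+1}$ preserves the non-empty bounded set $\pi_{Y_j}(Y_{j+1})\subset\T(S)$, and so is finite. Therefore there are only finitely many such $v$, as required.
\end{proof}

\begin{thebibliography}{BDGGS}

\bibitem[BDGGS]{BDGGS} M. Bell, V. Delecroix, V. Gadre, R. Guti\'errez-Romo and S. Schleimer, \emph{Diagonal flow detects topology of strata}, arXiv:2101.12197.

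\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[BF]{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002).

\bibitem[Cal]{Cal} A. Calderon, \emph{Connected components of strata of Abelian differentials over Teichm\"uller space}, Comment. Math. Helv. \textbf{95} (2020).

\bibitem[Cho]{Cho} I. Choi, \emph{Random walks and contracting elements II: translation length and quasi-isometric embedding}, arXiv:2212.12119.

\bibitem[DY]{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[EFW]{EFW} A. Eskin, S. Filip and A. Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018).

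\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL$ action on moduli space}, Ann. of Math. \textbf{182} (2015).

\bibitem[FM]{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002).

\bibitem[FTW]{FTW} D. Futer, S. Taylor and W. Worden, \emph{Random veering triangulations are not geometric}, Groups Geom. Dyn. \textbf{14} (2020).

\bibitem[GM1]{GM1} V. Gadre and J. Maher, \emph{The stratum of random mapping classes}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem[GM2]{GM2} V. Gadre and J. Maher, \emph{Recurrence of quadratic differentials for harmonic measure}, arXiv:1706.01926.

\bibitem[GaM]{GaM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991).

\bibitem[Gou]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. \textbf{4} (2022).

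\bibitem[Ham]{Ham} U. Hamenst\"adt, \emph{On random walks on the mapping class group}, arXiv:2507.09625.

\bibitem[Iva]{Iva} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[KM]{KM} V. Kaimanovich and H. Masur, \emph{The Poisson boundary of the mapping class group}, Invent. Math. \textbf{125} (1996).

\bibitem[KP]{KP} I. Kapovich and C. Pfaff, \emph{A train track directed random walk on $\mathrm{Out}(F_r)$}, Internat. J. Algebra Comput. \textbf{25} (2015).

\bibitem[KL]{KL} A. Kent and C. Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[Kla]{Kla} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16} (2022).

\bibitem[Mah]{Mah} J. Maher, \emph{Random walks on the mapping class group}, Duke Math. J. \textbf{156} (2011).

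\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018).

\bibitem[Mas1]{Mas1} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982).

\bibitem[Mas2]{Mas2} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. \textbf{66} (1992).

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem[McM]{McM} C. McMullen, \emph{Dynamics of $\mathrm{SL}_2(\R)$ over moduli space in genus two}, Ann. of Math. \textbf{165} (2007).

\bibitem[Min]{Min} Y. Minsky, \emph{Quasi-projections in Teichm\"uller space}, J. Reine Angew. Math. \textbf{473} (1996).

\bibitem[Raf]{Raf} K. Rafi, \emph{Hyperbolicity in Teichm\"uller space}, Geom. Topol. \textbf{18} (2014).

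\bibitem[Riv]{Riv} I. Rivin, \emph{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. \textbf{142} (2008).

\bibitem[Vee]{Vee} W. Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. \textbf{124} (1986).

\bibitem[Wri]{Wri} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014).

\end{thebibliography}

\end{document}
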